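\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.3cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\tN}{\widetilde N}
\newcommand{\sO}{\mathsf O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\CT}{CT}

\title{The Sharp Threshold for Relative Node Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Block showed that the number of $\delta$-nodal plane curves of degree $d$ with prescribed tangencies to a line is computed by a ``relative node polynomial,'' provided the number $b$ of unassigned points of contact is at least $\delta$.

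We determine the sharp form of this theorem. We rewrite Block's formula so that it makes sense for every $b$, and prove it for $\delta\le\min(d+b,\,2d-3)$. This bound is optimal for every $d\ge 2$ and every $b<d$. For $b\le d-4$ and arbitrary tangency orders, we give a closed formula for the error at the first value of $\delta$ past the bound. The results extend to refined relative Severi degrees.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \emph{Severi degree} $N^{d,\delta}$ counts the $\delta$-nodal plane curves of degree $d$, reducible ones included, through $\frac{d(d+3)}2-\delta$ general points. S.~Fomin and G.~Mikhalkin~\cite{FM} proved that it agrees with a \emph{node polynomial} $N_\delta(d)$ for $d\ge2\delta$, and F.~Block~\cite{Bl11} lowered the bound to $d\ge\delta$. The range $\delta\le 2d-2$ predicted by L.~G\"ottsche~\cite{Go} was established by S.~Kleiman and V.~Shende~\cite{KS}, using relative Hilbert schemes.

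This paper is about the corresponding question for curves with tangency conditions. For a finitely supported sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of non-negative integers, write
\[
|\alpha|=\sum_k\alpha_k,\qquad I\alpha=\sum_k k\alpha_k,\qquad I^\alpha=\prod_k k^{\alpha_k},\qquad \alpha!=\prod_k\alpha_k!.
\]
Binomial coefficients of sequences are products of those of the entries, and $e_k$ is the $k$th unit sequence. Fix a line $L\subset\CC\PP^2$. The \emph{relative Severi degree} $N^\delta_{\alpha,\beta}$ of L.~Caporaso and J.~Harris~\cite{CH} counts the $\delta$-nodal curves of degree $d=I\alpha+I\beta$ through $\binom{d+1}2+|\beta|-\delta$ general points that have, for each $k$, contact of order $k$ with $L$ at $\alpha_k$ assigned and $\beta_k$ unassigned points. Block~\cite[Theorem~1.1]{Bl12} constructed \emph{relative node polynomials} $N_\delta(\alpha;\beta)$ such that
\begin{equation}\label{eq:block}
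N^\delta_{\alpha,\beta}=I^\beta\,\frac{(|\beta|-\delta)!}{\beta!}\,N_\delta(\alpha;\beta)\qquad\text{if }\delta\le|\beta|.
\end{equation}

The right-hand side is undefined for $\delta>|\beta|$. The following expansion removes this obstacle.

\begin{proposition}\label{prop:expansion}
There are unique polynomials $P_{\delta,\gamma}(d;\lambda)$ in $d,\lambda_1,\dots,\lambda_\delta$, indexed by the sequences $\gamma$ with $I\gamma\le\delta$, such that
\[
N_\delta(\alpha;\beta)=\sum_\gamma \gamma!\binom\beta\gamma\,P_{\delta,\gamma}(d;\alpha+\beta)\prod_{i=|\gamma|}^{\delta-1}(|\beta|-i).
\]
\end{proposition}

Put $P_{\delta,\gamma}=0$ for $I\gamma>\delta$. The right-hand side of \eqref{eq:block} then equals
\begin{equation}\label{eq:tN}
\tN^\delta_{\alpha,\beta}=I^\beta\sum_{\gamma\le\beta}\frac{|\beta-\gamma|!}{(\beta-\gamma)!}\,P_{\delta,\gamma}(d;\alpha+\beta),
\end{equation}
and this expression is defined for all $\alpha$ and $\beta$. Our main result is the following.

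\begin{theorem}\label{thm:threshold}
Let $d=I\alpha+I\beta\ge1$. Then $N^\delta_{\alpha,\beta}=\tN^\delta_{\alpha,\beta}$ whenever
\[
\delta\le\min\big(d+|\beta|,\ 2d-3\big).
\]
If all contacts are transversal, that is, if $\alpha+\beta=de_1$, then $2d-3$ can be replaced by $2d-2$.
\end{theorem}

Thus no lower bound on $|\beta|$ is needed once $d$ is large, and $|\beta|\ge\delta/2+1$ always suffices. The theorem also shows that \eqref{eq:tN} involves no choice: for fixed $\delta$ and $\beta$, it is the only polynomial in $\alpha$ that equals $N^\delta_{\alpha,\beta}$ in all large degrees.

The case $|\beta|=d$ is the non-relative one, treated in \cite{KS}. For every other value of $|\beta|$ we show that the bound cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $0\le b<d$, and put $\delta=\min(d+b,2d-3)+1$. There are $\alpha,\beta$ with $I\alpha+I\beta=d$ and $|\beta|=b$ such that $N^\delta_{\alpha,\beta}\ne\tN^\delta_{\alpha,\beta}$.
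\end{theorem}

Both bounds have a geometric meaning, which the proofs do not use. At $\delta=d+|\beta|+1$, a curve containing $2L$ first passes through the given points. At $\delta=2d-2$, so does a curve containing a double line through a point of tangency. When the first event precedes the second, we compute the resulting error for all tangency orders. We write $[v^\beta]$ for the coefficient of $\prod_k v_k^{\beta_k}$ in a power series, and $\CT$ for the constant term of a Laurent expansion at $u=0$.

\begin{theorem}\label{thm:error}
Put $f(w)=w(1+w)/(1-w)^3$ and $F(u)=f(u^2)+\sum_{k\ge1}v_ku^k$, and let
\[
\Theta(\alpha,\beta)=\frac12\,\CT\,[v^\beta]\,\frac{(v_1+u+u^{-1})^{d-2}\prod_k(u^k+u^{-k})^{\alpha_k}}{F(u)\,F(u^{-1})}.
\]
If $|\beta|\le d-4$ and $\delta=d+|\beta|+1$, then $N^\delta_{\alpha,\beta}=\tN^\delta_{\alpha,\beta}+I^\beta\,\Theta(\alpha,\beta)$.
\end{theorem}

For an individual pair the error can vanish. For example, $\Theta(e_d,0)=10-d$ for $d\ge4$. So for curves with a single, assigned point of contact and $d\geq 4$, the formula first fails at $\delta=d+1$, except when $d=10$. Proposition~\ref{prop:induction} expresses the error for every pair and every $\delta\le2d-3$ as a constant term.

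G\"ottsche and Shende~\cite{GS} defined \emph{refined} relative Severi degrees $N^\delta_{\alpha,\beta}(y)$, which specialize to $N^\delta_{\alpha,\beta}$ at $y=1$. Write $[k]_y=(y^{k/2}-y^{-k/2})/(y^{1/2}-y^{-1/2})$.

\begin{theorem}\label{thm:refined}
There are polynomials $P_{\delta,\gamma}$ with coefficients in $\QQ[y^{\pm1}]$ for which Theorems~\ref{thm:threshold}, \ref{thm:sharp} and~\ref{thm:error} hold for $N^\delta_{\alpha,\beta}(y)$. Here $I^\beta$ is replaced by $\prod_k[k]_y^{\beta_k}$, and $f$ by the function \eqref{eq:f} below.
\end{theorem}

Formula \eqref{eq:block} has been generalized in other directions. Block and G\"ottsche \cite[Theorem~7.8]{BG} proved its refined version, and Y.~Ding and D.~Ni~\cite{DN} extended that to $h$-transverse polygons. Both keep the hypothesis $\delta\le|\beta|$. Y.-J.~Tzeng~\cite{Tz} obtained universal polynomials for tangency conditions on arbitrary smooth varieties, under an ampleness hypothesis that grows with the singularities and the tangencies imposed.

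Our method is to read the Caporaso--Harris recursion as an operator that raises the degree by one. This viewpoint goes back to E.~Getzler~\cite{Ge}; see also \cite{CP,BG2}. The polynomials satisfy a similar recursion, in which the number of transversal contacts may be negative. This corresponds to evaluating the template polynomials of \cite{FM,Bl12} outside their combinatorial range. We show that the additional terms contribute constant terms of rational functions of one variable. These functions are antisymmetric for $\delta\le d+|\beta|$ and are Laurent polynomials for $\delta\le2d-3$. When both conditions hold, their constant terms vanish.

Section~\ref{sec:operators} sets up the operators and proves Proposition~\ref{prop:expansion}. Section~\ref{sec:ct} contains the constant term formula. Theorems~\ref{thm:threshold} and~\ref{thm:error} are proved in Section~\ref{sec:threshold}, and Theorems~\ref{thm:sharp} and~\ref{thm:refined} in Section~\ref{sec:sharp}.

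\section{Transfer Operators and Relative Node Polynomials}\label{sec:operators}

In Sections~\ref{sec:operators}--\ref{sec:threshold} we treat the classical and the refined case together. Let $R=\QQ[y^{\pm1}]$, or let $R=\QQ$ and $y=1$, and read $I^\beta$ as $\prod_k[k]_y^{\beta_k}$. Put $\kappa_k=[k]_y^2\in R$, so that $\kappa_1=1$. Summing geometric series gives
\begin{equation}\label{eq:f}
f(w)=\sum_{k\ge1}\kappa_kw^k=\frac{w(1+w)}{D(w)},\qquad D(w)=(1-w)(1-yw)(1-y^{-1}w).
\end{equation}
Note that $f(w^{-1})=-f(w)$.

Let $\nu^\delta(\alpha,\beta)=N^\delta_{\alpha,\beta}/I^\beta$. For $d\ge1$, the recursion of \cite[Theorem~1.1]{CH} states that
\begin{equation}\label{eq:CH}
\nu^\delta(\alpha,\beta)=\sum_{k:\,\beta_k>0}\nu^\delta(\alpha+e_k,\beta-e_k)+\sum_{\alpha',\beta'}\binom\alpha{\alpha'}\binom{\beta'}\beta\kappa^{\beta'-\beta}\,\nu^{\delta'}(\alpha',\beta').
\end{equation}
Here $I\alpha'+I\beta'=d-1$ and $\delta'=\delta-(d-1)+|\beta'|-|\beta|$. The initial values are $\nu^0(0,0)=1$ and $\nu^\delta(0,0)=0$ for $\delta\neq0$. In the refined case \eqref{eq:CH} is the definition \cite{GS,BG}.

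\begin{definition}
An \emph{extended pair} $(\alpha,\beta)$ is a pair of sequences in which $\beta_1$ may be any integer. It is \emph{ordinary} if $\beta_1\ge0$. Its \emph{degree} is $d=I\alpha+I\beta\in\ZZ$, its \emph{type} is $(\alpha;\beta_2,\beta_3,\dots)$, and its \emph{weight} is
\[
c=c(\alpha,\beta)=d-|\beta|=I\alpha+\sum_k(k-1)\beta_k\ \ge\ |\alpha|.
\]
A \emph{state} of degree $d$ is a function $\psi$ from the extended pairs of degree $d$ to $R[[t]]$ such that $\psi(\alpha,\beta)=O(t^{c(\alpha,\beta)})$. It is \emph{balanced} if, for all extended pairs,
\begin{equation}\label{eq:balanced}
t\,\psi(\alpha,\beta)=\psi(\alpha+e_1,\beta-e_1)+\sum_{k\ge2:\,\beta_k>0}\psi(\alpha+e_k,\beta-e_k).
\end{equation}
\end{definition}

We write $\psi=O(t^h)$ if all values of $\psi$ are divisible by $t^h$. There are finitely many types of each weight. The types of weight at most $1$, and those of weight $2$ with $\alpha\ne0$, are represented in degree $d$ by
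\begin{align*}
\sO&=(0,de_1),&\sA&=(e_1,(d-1)e_1),&\sB&=(0,(d-2)e_1+e_2),\\
\sC&=(e_2,(d-2)e_1),&\sA'&=(2e_1,(d-2)e_1),&\sB'&=(e_1,(d-3)e_1+e_2).
\end{align*}
We use these names in every degree. A balanced state satisfies
\begin{equation}\label{eq:small}
\psi(\sA)=t\psi(\sO),\qquad\psi(\sA')=t\psi(\sA),\qquad\psi(\sB')+\psi(\sC)=t\psi(\sB).
\end{equation}
Let $\one$ be the state with value $1$ at $\sO$ and $0$ elsewhere. For $d\ge0$, the relative Severi degrees form a state $\omega_d$. It is given on ordinary pairs by
\[
\omega_d(\alpha,\beta)=t^{c}\sum_{\delta\ge0}\nu^\delta(\alpha,\beta)\,t^\delta,
\]
and it is zero on all other pairs. Note that $\omega_d\equiv\one\bmod t$.

For a sequence $\sigma$ with $\sigma_1\in\ZZ$, define the multinomial coefficient
\[
\mu(\sigma)=\frac{(\sigma_1+1)(\sigma_1+2)\cdots|\sigma|}{\sigma_2!\,\sigma_3!\cdots},
\]
and set $\mu(\sigma)=0$ if $\sigma_k<0$ for some $k\ge2$. It is a polynomial in $\sigma_1$, and it vanishes if $\sigma_1<0\le|\sigma|$. Pascal's rule $\mu(\sigma)=\sum_k\mu(\sigma-e_k)$ holds for large $\sigma_1$, hence for all $\sigma_1$.

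\begin{definition}
Let $\psi$ be a state of degree $d-1$ and let $n\in\ZZ$. Define a state of degree $d$ by
\begin{equation}\label{eq:T}
T_n\psi(\alpha,\beta)=t^{d-n}\!\!\sum_{|\gamma|=|\beta|-n}\!\!\mu(\beta-\gamma)\sum_{\alpha',\beta'}\binom{\alpha+\beta-\gamma}{\alpha'}\binom{\beta'}\gamma\kappa^{\beta'-\gamma}\,\psi(\alpha',\beta').
\end{equation}
Here $\gamma$ runs over non-negative sequences and $(\alpha',\beta')$ over extended pairs of degree $d-1$. Put
\[
T_+=\sum_{n\ge0}T_n,\qquad T_-=\sum_{n<0}T_n,\qquad T=T_++T_-.
\]
\end{definition}

The exponent of $t$ in \eqref{eq:T} equals $c(\alpha,\beta)+|\gamma|$. All sums converge $t$-adically.

\begin{lemma}\label{lem:basic}
Let $\psi$ be a state of degree $d-1$.
\begin{enumerate}
\item[(a)] The state $T\psi$ is balanced.
\item[(b)] If $\psi=O(t^h)$, then $T_-\psi=O(t^{h+d+1})$.
\item[(c)] The state $T_+\psi$ vanishes on pairs that are not ordinary. On an ordinary pair it is the sum of the terms of \eqref{eq:T} with $\gamma\le\beta$.
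\item[(d)] We have $\omega_d=T_+\omega_{d-1}$ for $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Pascal's rule, since $\alpha+\beta$ is the same in all terms of \eqref{eq:balanced}. Part (b) is clear. Part (c) follows from the vanishing of $\mu(\sigma)$ for $\sigma_1<0\le|\sigma|$. For (d), substitute \eqref{eq:CH} repeatedly into its own first sum. The pair $(\alpha+\beta-\gamma,\gamma)$ is reached in $\mu(\beta-\gamma)$ ways. In the second sum of \eqref{eq:CH} for this pair, we have $\delta=|\gamma|+c(\alpha',\beta')+\delta'$. So the powers of $t$ agree.
\end{proof}

\begin{lemma}\label{lem:pi}
There are states $\pi_d$ of degree $d$, for all $d\in\ZZ$, with the following properties.
\begin{enumerate}
\item[(a)] At a fixed type, each coefficient of $\pi_d$ is a polynomial in $d$.
\item[(b)] For each $h$, we have $\omega_d-\pi_d=O(t^h)$ for all large $d$.
\item[(c)] For all $d\in\ZZ$, we have $\pi_d=T\pi_{d-1}$ and $\pi_d\equiv\one\bmod t$. In particular $\pi_d$ is balanced.
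\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\gamma$ and fixed types, the coefficients in \eqref{eq:T} are polynomials in $d$. By Lemma~\ref{lem:basic}, we have $\omega_d\equiv T\omega_{d-1}\bmod t^{d+1}$. We show by induction on $h$ that, at each type, $[t^h]\omega_d$ is a polynomial in $d$ for large $d$. Only the finitely many types of weight at most $h$ matter.

At a type of positive weight, the congruence expresses $[t^h]\omega_d$ through lower coefficients of $\omega_{d-1}$. At $\sO$, it expresses $[t^h]\omega_d(\sO)-[t^h]\omega_{d-1}(\sO)$ through lower coefficients and coefficients at types of positive weight. This completes the induction.

Let $\pi_d$ be given by these polynomials. Then (a) and (b) hold. Coefficientwise, the assertions of (c) are polynomial identities in $d$ that hold for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Define
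\[
P_{\delta,\gamma}(d;\lambda)=[t^{\delta-|\gamma|}]\sum_{\alpha',\beta'}\binom{\lambda-\gamma}{\alpha'}\binom{\beta'}\gamma\kappa^{\beta'-\gamma}\,\pi_{d-1}(\alpha',\beta').
\]
In a non-zero term, $\delta-|\gamma|\ge c(\alpha',\beta')\ge I\alpha'+I\gamma-|\gamma|$. So $P_{\delta,\gamma}$ is a polynomial in $d,\lambda_1,\dots,\lambda_\delta$, and it vanishes for $I\gamma>\delta$. Define $\tN$ by \eqref{eq:tN} with these polynomials. By Lemma~\ref{lem:basic}(c), for ordinary pairs,
\begin{equation}\label{eq:Tpi}
T_+\pi_{d-1}(\alpha,\beta)=t^c\sum_{\delta\ge0}t^\delta\,\tN^\delta_{\alpha,\beta}/I^\beta .
\end{equation}
Lemmas~\ref{lem:basic}(d) and~\ref{lem:pi}(b) now give $N^\delta_{\alpha,\beta}=\tN^\delta_{\alpha,\beta}$ for all pairs of large degree. Comparison with \eqref{eq:block} yields the asserted expansion for large $|\beta|$, hence identically.

The linear forms $d$, $|\beta|$, and $\alpha_k+\beta_k$, $\beta_k$ for $k\le\delta$, are independent. So the $\binom\beta\gamma$ are linearly independent over the polynomials in $d$, $|\beta|$ and $\alpha_k+\beta_k$, $k\le\delta$. This gives uniqueness.
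\end{proof}

\begin{remark}
The state $\pi_d$ is obtained by extrapolating \eqref{eq:block} in the single variable $\beta_1$, and it can fail already at $\delta=|\beta|+1$. Indeed, by \eqref{eq:CH} the relative Severi degree at $\sA'$ is $N^{d,\delta}-N^{d-1,\delta-d+1}$. Its extrapolation is $N_\delta(d)$, which is off by one at $\delta=d-1$. It is therefore essential to use $T_+\pi_{d-1}$.
\end{remark}

\section{A Constant Term Formula}\label{sec:ct}

By \eqref{eq:Tpi}, the errors that we want to control are the coefficients of the state
\[
E_d=\omega_d-T_+\pi_{d-1}\qquad(d\ge1).
\]
Put $\eta_d=\omega_d-\pi_d$ for $d\ge0$. For $d\geq1$ we have $E_d=T_+\eta_{d-1}$ and $\eta_d=E_d-T_-\pi_{d-1}$. Hence
\begin{equation}\label{eq:rec}
E_d=T_+E_{d-1}-S_d\quad(d\ge2),\qquad\text{where } S_d=T_+T_-\pi_{d-2}.
\end{equation}
In this section we compute $S_d$.

Let $A$ be a commutative $R$-algebra, and let $Q=(Q_1,Q_2,\dots)$ be a sequence in $A$ with $Q_1$ invertible. For a state $\psi$ and a series $G\in A[[p]]=A[[p_1,p_2,\dots]]$, put
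\[
\langle G\mid Q\rangle_\psi=\sum_{\alpha,\beta}\psi(\alpha,\beta)\,Q^\beta\,[p^\alpha]G\ \in A[[t]].
\]
We extend this linearly to series $G$ that involve $t$.

\begin{lemma}\label{lem:pairing}
\begin{enumerate}
\item[(a)] If $\psi$ is balanced, then $\big\langle G\cdot\sum_kQ_kp_k\mid Q\big\rangle_\psi=t\,\langle G\mid Q\rangle_\psi$.
\item[(b)] Let $\psi$ have degree $d-1$, and put $\hat p_k=z^k(1+p_k)$. For all $n\in\ZZ$,
\[
\langle G\mid Q\rangle_{T_n\psi}=t^{d-n}\,[z^d]\,\Big\langle G(\hat p)\Big(\sum_kQ_k\hat p_k\Big)^n\ \Big|\ (\kappa_k+z^kQ_k)_{k\ge1}\Big\rangle_\psi ,
\]
where the right-hand bracket is taken over $A((z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:balanced} after a shift of indices. For (b), it suffices to take $G=p^\alpha$. The series $\sum_kQ_k\hat p_k$ is $z$ times a unit, and
\begin{align*}
\hat p^{\,\alpha}\Big(\sum_kQ_k\hat p_k\Big)^n&=\sum_{|\sigma|=n}\mu(\sigma)\,Q^\sigma z^{I\alpha+I\sigma}(1+p)^{\alpha+\sigma},\\
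\prod_k(\kappa_k+z^kQ_k)^{\beta'_k}&=\sum_\gamma\binom{\beta'}\gamma\kappa^{\beta'-\gamma}Q^\gamma z^{I\gamma},
\end{align*}
where $\sigma_1$ may be negative. Multiply, take the coefficient of $z^dp^{\alpha'}$, and put $\beta=\sigma+\gamma$. This gives \eqref{eq:T}.
\end{proof}

Let $K$ be the fraction field of $R[u]$, and let $*$ be its involution $u\mapsto u^{-1}$. Put $s_k=u^k+u^{-k}$ and $s=s_1$. From now on we use the following elements of $K[[p,v]]$:
\begin{gather*}
Q_k=v_k+\kappa_ks_k,\qquad q_k=p_k+s_k,\qquad F_0=\sum_kQ_kp_k,\qquad F_2=\sum_kv_kq_k,\\
F_1=f(u^2)+\sum_k\big(u^kv_k+\kappa_ku^kp_k+v_kp_k\big).
\end{gather*}
The series $Q_1$ and $F_1$ are units. All these elements except $F_1$ are $*$-invariant, and
\begin{equation}\label{eq:F}
F_1+F_1^*=F_0+F_2 .
\end{equation}
Fix an ordinary pair $(\alpha,\beta)$ of degree $d\geq2$, and put $b=|\beta|$ and $c=d-b$. Define $H_\delta\in K$ by
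\begin{equation}\label{eq:H}
H=\sum_\delta H_\delta t^\delta=\sum_{i\ge0}\sum_{j=0}^bt^{d+i+j}\,[v^\beta]\,\big\langle q^\alpha F_2^{\,b-j}F_1^{-1-i}\mid Q\big\rangle_{\pi_{d-2}}.
\end{equation}

\begin{lemma}\label{lem:S}
We have $S_d(\alpha,\beta)=t^c\,\CT H$.
\end{lemma}

\begin{proof}
For $0\le j\le b$, formula \eqref{eq:T} can be written as
\[
T_{b-j}\psi(\alpha,\beta)=t^{c+j}[v^\beta]\Big\langle(1+p)^\alpha\Big(\sum_kv_k(1+p_k)\Big)^{b-j}\ \Big|\ \kappa+v\Big\rangle_\psi .
\]
Take $\psi=T_{-1-i}\pi_{d-2}$ and apply Lemma~\ref{lem:pairing}(b) over $R[[v]]$. This produces a factor $t^{d+i}$ and a coefficient of $z^{d-1}$. Now set $z=u^2$, and rescale $p_k\mapsto u^{-k}p_k$ and $v_k\mapsto u^{-k}v_k$. Then
\begin{align*}
1+\hat p_k&\mapsto u^kq_k,&\sum_kv_k(1+\hat p_k)&\mapsto F_2,\\
\kappa_k+z^k(\kappa_k+v_k)&\mapsto u^kQ_k,&\sum_k(\kappa_k+v_k)\hat p_k&\mapsto F_1,
\end{align*}
with elements of $K$ expanded at $u=0$.

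Consider the term belonging to $\pi_{d-2}(\alpha',\beta')$. The substitutions on the left give a factor $u^{I\alpha+I\beta'}$. Compensating for the rescaling of $v^\beta p^{\alpha'}$ gives a factor $u^{I\beta+I\alpha'}$. Their product is $u^{2d-2}=z^{d-1}$. So the coefficient of $z^{d-1}$ becomes the constant term.
\end{proof}

The next two lemmas account for the two bounds in Theorem~\ref{thm:threshold}.

\begin{lemma}\label{lem:antisym}
We have $H+H^*=-t^{d+b+1}\,V$, where
\[
V=V(\alpha,\beta)=[v^\beta]\Big\langle\frac{q^\alpha}{(F_1-t)(F_1^*-t)}\ \Big|\ Q\Big\rangle_{\pi_{d-2}}\in K[[t]].
\]
\end{lemma}

\begin{proof}
The sum over $i$ in \eqref{eq:H} gives $1/(F_1-t)$. By \eqref{eq:F},
\[
\frac1{F_1-t}+\frac1{F_1^*-t}=\frac{(F_0-t)+(F_2-t)}{(F_1-t)(F_1^*-t)}.
\]
The term $F_0-t$ contributes nothing, by Lemma~\ref{lem:pairing}(a). For the other term,
\[
(F_2-t)\sum_{j=0}^bt^jF_2^{\,b-j}=F_2^{\,b+1}-t^{b+1}.
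\]
Since $F_2^{\,b+1}$ is homogeneous of degree $b+1$ in $v$, it does not contribute to $[v^\beta]$.
\end{proof}

\begin{lemma}\label{lem:nopole}
If $\delta\le2d-3$, then $H_\delta\in R[u^{\pm1}]$.
\end{lemma}

\begin{proof}
Let a hat denote the substitution $p_k\mapsto z^k(1+p_k)$. Apply Lemma~\ref{lem:pairing}(b) over $K[[v]]$ to $\pi_{d-2}=\sum_nT_n\pi_{d-3}$. It shows that $H_\delta$ is the finite sum of the terms
\begin{equation}\label{eq:three}
\big([t^l]\pi_{d-3}(\alpha',\beta')\big)\cdot[v^\beta p^{\alpha'}z^{d-2}]\ \hat q^{\,\alpha}\hat F_2^{\,b-j}\,\hat F_0^{\,n}\hat F_1^{-1-i}\prod_k(\kappa_k+z^kQ_k)^{\beta'_k}
\end{equation}
over $i$, $j$, $l$, $(\alpha',\beta')$ and $n\le d-2$, subject to
\begin{equation}\label{eq:n}
n=i+j+l+(2d-2-\delta),\qquad l\ge c(\alpha',\beta')\ge|\alpha'|.
\end{equation}
Let $\Lambda=R[u^{\pm1}][[z]]$. The series $\hat q_k$, $\hat F_2$ and the last product in \eqref{eq:three} lie in $\Lambda[[p,v]]$. We also have $\hat F_0=f_0+X_0$ and $\hat F_1=f_1+X_1$, where $X_0,X_1\in\Lambda[[p,v]]$ vanish at $p=v=0$, and
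\[
f_0=f(zu)+f(z/u),\qquad f_1=f(zu)+f(u^2).
\]

The key point is that $f_0/f_1\in\Lambda$. Clearing denominators verifies the identity
\[
f(w)+f(w')=\frac{ww'(1-ww')}{D(w)D(w')}\Big((1+w+w')\Big(1+\frac1w+\frac1{w'}\Big)-2\kappa_2-1\Big).
\]
The last factor takes the same value $(s+z)(s+z^{-1})-2\kappa_2-1$ at $(w,w')=(zu,z/u)$ and at $(w,w')=(zu,u^2)$. Therefore
\begin{equation}\label{eq:r}
r:=\frac{f_0}{f_1}=\frac{z(1-z^2)\,D(u^2)}{u^3(1-zu^3)\,D(z/u)}\ \in\ z\Lambda .
\end{equation}

By \eqref{eq:n}, we have $n\ge0$. So $\hat F_0^{\,n}\hat F_1^{-1-i}$ is the sum, over $0\le a\le n$ and $a'\ge0$, of
\begin{equation}\label{eq:aa}
\binom na\binom{-1-i}{a'}\,f_0^{\,n-a}f_1^{-1-i-a'}\,X_0^aX_1^{a'}.
\end{equation}
Since $\hat F_2^{\,b-j}$ is homogeneous of degree $b-j$ in $v$, such a term contributes to \eqref{eq:three} only if
\begin{equation}\label{eq:count}
a+a'\le j+|\alpha'|\le j+l .
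\end{equation}
For $\delta\le2d-3$, relations \eqref{eq:n} and \eqref{eq:count} give $n-a\ge1+i+a'$. Then \eqref{eq:aa} lies in $\Lambda[[p,v]]$, by \eqref{eq:r}.
\end{proof}

A Laurent polynomial has the same constant term as its image under $*$. So the three lemmas combine to give
\begin{equation}\label{eq:S}
S_d(\alpha,\beta)=-t^c\Big(\tfrac12\,t^{d+b+1}\CT V(\alpha,\beta)+O(t^{2d-2})\Big).
\end{equation}
Since $c+d+b+1=2d+1$, we have in particular $S_d=O(t^{2d-2})$.

\section{Relative Severi Degrees and the Threshold}\label{sec:threshold}

It remains to show that errors created in small degrees do not spoil the bound in larger ones. We use the fact that $E_d$ tends to zero $t$-adically.

\begin{lemma}\label{lem:persist}
Let $d\ge1$ and $h\le2d-1$. If $E_d\equiv x\,t^h\one\bmod t^{h+1}$ with $x\in R$, then $x=0$.
\end{lemma}

\begin{proof}
We have $T_+\one\equiv\one\bmod t$ and $S_{d+1}=O(t^{2d})$. By \eqref{eq:rec}, the congruence passes to $E_{d+1}$, and then to every larger degree. But $E_m=T_+\eta_{m-1}=O(t^{h+1})$ for large $m$, by Lemma~\ref{lem:pi}(b).
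\end{proof}

\begin{proposition}\label{prop:induction}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] We have $E_d=O(t^{2d-1})$, and $E_d(\alpha,\beta)=O(t^{2d})$ if $\alpha\ne0$.
\item[(b)] The state $E_d$ satisfies \eqref{eq:balanced} modulo $t^{2d+1}$.
\item[(c)] For every ordinary pair of degree $d$ and every $0\le\delta\le2d-3$,
\[
N^\delta_{\alpha,\beta}=\tN^\delta_{\alpha,\beta}+\tfrac12\,I^\beta\,[t^{\delta-d-|\beta|-1}]\CT V(\alpha,\beta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. We have $\eta_0=O(t)$ and $E_1=T_+\eta_0=T\eta_0-T_-\eta_0$. This gives (a) and (b) for $d=1$, and (c) is then vacuous.

Let $d\ge2$, and put
\[
\ell=\sum_{\beta'}\kappa^{\beta'}E_{d-1}(0,\beta')=O(t^{2d-3}).
\]
Apply \eqref{eq:T} to $E_{d-1}$. By (a) in degree $d-1$, every term with $\gamma\ne0$ or $\alpha'\ne0$ is $O(t^{c+2d-2})$. Hence, on ordinary pairs,
\begin{equation}\label{eq:ell}
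T_+E_{d-1}(\alpha,\beta)=t^c\big(\mu(\beta)\,\ell+O(t^{2d-2})\big).
\end{equation}
With \eqref{eq:rec}, this gives $E_d\equiv\ell\,\one\bmod t^{2d-2}$. Lemma~\ref{lem:persist} then shows that
\begin{equation}\label{eq:ellzero}
\ell=O(t^{2d-2}).
\end{equation}
Now (c) follows from \eqref{eq:rec}, \eqref{eq:S} and \eqref{eq:ell}. It implies that
\begin{equation}\label{eq:order}
E_d(\alpha,\beta)=O\big(t^{2d-2+\min(c,3)}\big).
\end{equation}
A second application of Lemma~\ref{lem:persist}, with $h=2d-2$, gives $E_d(\sO)=O(t^{2d-1})$.

Next, $E_{d-1}=O(t^d)$. For $d\ge3$ this follows from (a) in degree $d-1$. For $d=2$ we use in addition that $E_1(\sO)=\ell=O(t^2)$. Hence $\eta_{d-1}=E_{d-1}-T_-\pi_{d-2}=O(t^d)$, and so
\begin{equation}\label{eq:Teta}
T\eta_{d-1}-E_d=T_-\eta_{d-1}=O(t^{2d+1}).
\end{equation}
This proves (b). By \eqref{eq:small}, it follows that $E_d(\sA)=O(t^{2d})$. All other pairs with $\alpha\neq0$ have weight at least $2$, so \eqref{eq:order} completes the proof of (a).
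\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first assertion follows from Proposition~\ref{prop:induction}(c). The second is stronger only if $|\beta|\ge d-2$, that is, for the pairs $\sO$, $\sA$ and $\sA'$, of weights $c=0,1,2$. On these pairs $E_d$ is $O(t^{c+2d-1})$, by Proposition~\ref{prop:induction}(a),(b) and \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Since $\pi_{d-2}\equiv\one\bmod t$, we have $\langle G\mid Q\rangle_{\pi_{d-2}}\equiv Q_1^{d-2}\,G|_{p=0}$. Moreover $F_1|_{p=0}=F(u)$. Hence, for every ordinary pair,
\begin{equation}\label{eq:V0}
\tfrac12\,[t^0]\CT V(\alpha,\beta)=\Theta(\alpha,\beta).
\end{equation}
If $|\beta|\le d-4$, then $d+|\beta|+1\le2d-3$, and Proposition~\ref{prop:induction}(c) applies.
\end{proof}

\section{First Errors and Optimality}\label{sec:sharp}

In this section $y=1$, so $\kappa_2=4$. Put $\rho=u^{-1}-u$. Then $\rho^*=-\rho$ and $f(u^2)=s/\rho^3$. We begin with the range $b\le d-4$.

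Let $s_\alpha=\prod_ks_k^{\alpha_k}$ and $J(\alpha,\beta)=s_\alpha\,[v^\beta]\,(v_1+s)^{d-2}/F(u)$. Since $F+F^*=\sum_kv_ks_k$, we have
\begin{equation}\label{eq:J}
\sum_{k:\,\beta_k>0}\Theta(\alpha+e_k,\beta-e_k)=\tfrac12\CT\big(J(\alpha,\beta)+J(\alpha,\beta)^*\big).
\end{equation}
For $1\le n\le d-2$, put
\[
m=d-3-n,\qquad\xi=-u\rho^3,\qquad Y(\xi)=\sum_{i=0}^n\binom{d-2}{n-i}\xi^i .
\]
Expanding $1/F(u)$ as a geometric series gives, for $k\ge2$,
\begin{equation}\label{eq:Y}
\begin{aligned}
J(\alpha,ne_1)&=s_\alpha\,s^m\rho^3\,Y(\xi),\\
J(\alpha,(n-1)e_1+e_k)&=s_\alpha\,u^{k-1}s^m\rho^3\,\xi\,Y'(\xi).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nonzero}
If $0\le b\le d-4$, then $\Theta(\alpha,\beta)\ne0$ for some ordinary pair of degree $d$ with $|\beta|=b$.
\end{lemma}

\begin{proof}
Suppose not, and take $n=b+1$, so that $m\ge0$. For pairs of degree $d$, the Laurent polynomials \eqref{eq:Y} then have constant term zero, by \eqref{eq:J}.

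Let $\mathcal U$ be the span of $u^{-m-3},u^{-m-1},\dots,u^{m+3}$. The $s_\alpha$ with $I\alpha=m+3$ span the $*$-invariant part of $\mathcal U$, because $s_2=s^2-2$. In the second line of \eqref{eq:Y}, take $\alpha=0$ for $k=m+4$, and $\alpha=e_{m+4-k}$ for $2\le k\le m+3$. The factor $s_\alpha u^{k-1}$ is then $u^{m+3}$ and $u^{m+3}+u^{2k-m-5}$, respectively. We conclude that
\begin{align}
\CT\big(g\,s^m\rho^3\,Y(\xi)\big)&=0&&\text{for all $g\in\mathcal U$ with $g=g^*$},\label{eq:van0}\\
\CT\big(g\,s^m\rho^3\,\xi\,Y'(\xi)\big)&=0&&\text{for all $g\in\mathcal U$ with $[u^{-m-3}]g=0$}.\label{eq:van1}
\end{align}

Suppose first that $m\ge5$. Comparing coefficients shows that
\[
(1+\xi)\,\xi\,Y'(\xi)+(m+1-n\xi)\,Y(\xi)=(m+1)\binom{d-2}n\ne0 .
\]
Multiply this identity by $g\,s^m\rho^3$, where $g=s^{m-5}(m+1-n\xi^*)$. Both $g(1+\xi)$ and $g(m+1-n\xi)$ lie in $\mathcal U$ and have exponents between $-m-1$ and $m+1$. The second is $*$-invariant. So \eqref{eq:van0} and \eqref{eq:van1} give $\CT(g\,s^m\rho^3)=0$. On the other hand, $\xi^*=u^{-1}\rho^3$, and symmetrizing gives
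\[
\CT(g\,s^m\rho^3)=-\tfrac n2\CT(s^{2m-4}\rho^6).
\]
This is positive, because $s$ is real and $\rho$ is imaginary on the unit circle. We have a contradiction.

Now let $m\le4$. Take $g=u^{m+3}$ in \eqref{eq:van1} and put $w=-u^2$. We obtain
\[
\sum_{i=1}^ni\binom{d-2}{n-i}\,[w^i]\,(1-w)^m(1+w)^{3i+3}=0 .
\]
We show that every summand is positive. The series $(1-w)^{m-4}$ has non-negative coefficients. So it suffices to prove that $[w^k](1-w)^4(1+w)^{h-4}>0$ for $h=3i+7$ and $0\le k\le i$. With $x=h-2k$, we have
\[
[w^k](1-w)^4(1+w)^{h-4}=\binom hk\frac{x^4-(6h-8)x^2+3h(h-2)}{h(h-1)(h-2)(h-3)}.
\]
This is positive, since $x^2\ge(i+7)^2>18i+34=6h-8$.
\end{proof}

For $b\ge d-3$ we must study $\delta=2d-2$, where $H_\delta$ can have poles.

\begin{lemma}\label{lem:pole}
Let $d\ge2$. If $\alpha+\beta=de_1$, then $H_{2d-2}$ is a Laurent polynomial. For the pairs $\sC$ and $\sB$, the constant term of $H_{2d-2}$ is $8(d-1)9^{d-2}$ and $8\binom d29^{d-2}$, respectively.
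\end{lemma}

\begin{proof}
We return to the proof of Lemma~\ref{lem:nopole}, now with $n=i+j+l$. A contributing term \eqref{eq:aa} still lies in $\Lambda[[p,v]]$, unless both inequalities in \eqref{eq:count} are equalities. In that case $l=c(\alpha',\beta')=|\alpha'|$. This forces $(\alpha',\beta')=(le_1,(d-3-l)e_1)$, and then $[t^l]\pi_{d-3}(\alpha',\beta')=1$ because $\pi_{d-3}$ is balanced. Moreover, all variables $p$, and all variables $v$ not supplied by $\hat F_2^{\,b-j}$, come from the linear parts of $X_0$ and $X_1$.

The terms \eqref{eq:aa} with $a+a'=j+l$ add up to $\binom nir^i(X_0-rX_1)^{j+l}/f_1$. The coefficients of $p_1$ and of $v_k$ in $X_0-rX_1$ are
\[
g_0=z(s-ru)\qquad\text{and}\qquad g_k=z^k-r(u^k+z^k).
\]
Hence $H_{2d-2}$ differs by a Laurent polynomial from $[z^{d-2}]\,M/f_1$, where
\begin{multline*}
M=\prod_k(s_k+z^k)^{\alpha_k}\sum_{\substack{i+j+l\le d-2\\ j\le b}}\binom{i+j+l}i\,r^i\,(1+zs)^{d-3-l}\\
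\times[v^\beta p_1^l]\Big(\sum_{k\ge1}(s_k+z^k)v_k\Big)^{b-j}\Big(g_0p_1+\sum_{k\ge1}g_kv_k\Big)^{j+l}.
\end{multline*}

The only possible poles of $H_{2d-2}$ in $\CC^\times$ are the zeros $\iota=\pm\sqrt{-1}$ of $s$. At either point, use $s$ as a local coordinate, and let $\mm=(s,z)\subset\CC[[s,z]]$. We have $\rho(\iota)=-2\iota$. All $g_k$ lie in $\mm$, and modulo $\mm^2$,
\[
f_1\equiv\frac{s-8z}{8\iota},\qquad r\equiv8\iota z,\qquad g_1\equiv9z,\qquad s_2+z^2\equiv-2 .
\]
So the expansion of $1/f_1$ in $z$ is $\frac{8\iota}s\sum_{k\ge0}(8z/s)^k$, plus monomials in $s^{\pm1},z$ of non-negative total degree. Suppose that $M\in\mm^{d-2}$, and let $M_0(s,z)$ be its part of degree $d-2$. Then the polar part of $H_{2d-2}$ at $\iota$ is $8\iota M_0(8,1)/s$.

Each term of $M$ has $\alpha_1+\beta_1$ factors equal to $s+z$ or $g_1$. If $\alpha+\beta=de_1$, then $M\in\mm^d$, and there is no pole. For $\sC$ and $\sB$ we have $M\in\mm^{d-2}$. A term contributes to $M_0$ only if $i=l=0$ and it does not involve $g_2$. Thus
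\begin{align*}
M_0&=-2\sum_{j=0}^{d-2}(s+z)^{d-2-j}(9z)^j&&\text{for }\sC,\\
M_0&=-2\sum_{j=0}^{d-2}(d-1-j)(s+z)^{d-2-j}(9z)^j&&\text{for }\sB.
\end{align*}
So $M_0(8,1)$ equals $-2(d-1)9^{d-2}$ and $-2\binom d29^{d-2}$, respectively.

In both cases, $H_{2d-2}+4M_0(8,1)\rho/s$ is a Laurent polynomial. It is antisymmetric by Lemma~\ref{lem:antisym}, as $2d-2\le d+b$. Since $\CT(\rho/s)=1$, we obtain $\CT H_{2d-2}=-4M_0(8,1)$.
\end{proof}

\begin{proposition}\label{prop:families}
Let $d\ge2$. The value of $(N^{2d-2}_{\alpha,\beta}-\tN^{2d-2}_{\alpha,\beta})/I^\beta$ is
\[
x_d=-8\cdot9^{d-2}\binom d2\quad\text{at }\sC,\qquad x'_d=-8\cdot9^{d-2}\binom{\binom d2+1}2\quad\text{at }\sB.
\]
At the pair $(3e_1,(d-3)e_1)$, it is $-59$ for $d=3$, and for $d\ge4$ it is
\begin{equation}\label{eq:c3}
\sum_{i=1}^{d-2}\binom{d-2}i\left[\binom{3i+3}{i+2}-\binom{3i+3}{i+1}\right]>0 .
\end{equation}
\end{proposition}

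\begin{proof}
Define $x_d=[t^{2d}]E_d(\sC)$ and $x'_d=[t^{2d-1}]E_d(\sB)$, so that $x_1=x'_1=0$. Write $E=E_{d-1}$ and $\lambda=\alpha+\beta$. By \eqref{eq:rec} and Lemma~\ref{lem:S}, the value in question is
\[
Z(\alpha,\beta)-\CT H_{2d-2},\qquad\text{where } Z(\alpha,\beta)=[t^{c+2d-2}]\,T_+E(\alpha,\beta).
\]

We first compute $Z$. Modulo $t^{2d-2}$, the state $E$ is supported on $\sO$ and $\sB$. Modulo $t^{2d-1}$, it is supported in weight at most $2$, it satisfies \eqref{eq:small}, and it vanishes at $\sA'$. This follows from Proposition~\ref{prop:induction} and \eqref{eq:order}. By \eqref{eq:ellzero},
\begin{equation}\label{eq:OB}
[t^{2d-3}]\big(E(\sO)+4E(\sB)\big)=0 .
\end{equation}
Consequently
\begin{gather*}
[t^{2d-2}]\big(E(\sA)+4E(\sB')\big)=-4x_{d-1},\\
[t^{2d-3}]\big((d-1)E(\sO)+4(d-3)E(\sB)\big)=-8x'_{d-1}.
\end{gather*}
Only $\gamma=0,e_1,e_2$ contribute to $Z$ in \eqref{eq:T}, and we find
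\[
Z(\alpha,\beta)=\mu(\beta)\Big([t^{2d-2}]\ell+(\lambda_2-4\lambda_1)\,x_{d-1}+\frac{\beta_2-8\beta_1}{|\beta|}\,x'_{d-1}\Big),
\]
where the fraction is read as $0$ if $\beta=0$.

At $\sO$, the error vanishes by Theorem~\ref{thm:threshold}, and $\CT H_{2d-2}=0$ by Lemmas~\ref{lem:antisym} and~\ref{lem:pole}. So $Z(\sO)=0$, which means that $[t^{2d-2}]\ell=4d\,x_{d-1}+8x'_{d-1}$. Evaluating at $\sC$ and $\sB$ and using Lemma~\ref{lem:pole}, we get
\begin{align*}
x_d&=9x_{d-1}-8(d-1)9^{d-2},\\
x'_d&=9x'_{d-1}+9(d-1)x_{d-1}-8\tbinom d29^{d-2}.
\end{align*}
The stated expressions solve these recursions.

At $(3e_1,(d-3)e_1)$, we have $Z=0$ for $d\ge4$, and $Z=8x'_2=-64$ for $d=3$. Here $2d-2=d+b+1$, and $H_{2d-2}$ is a Laurent polynomial. So $-\CT H_{2d-2}=\Theta(3e_1,(d-3)e_1)$, by Lemma~\ref{lem:antisym} and \eqref{eq:V0}. Applying \eqref{eq:J} and \eqref{eq:Y} to $\sA'$ shows that this equals $\CT\big(s\rho^3(1+\xi)^{d-2}\big)$, which is the sum \eqref{eq:c3}. For $d=3$ the sum is $5$.
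\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $b\le d-4$, combine Theorem~\ref{thm:error} with Lemma~\ref{lem:nonzero}. For $b=d-1$, $d-2$ and $d-3$, we have $\delta=2d-2$. Proposition~\ref{prop:families} then provides the pairs $\sB$, $\sC$ and $(3e_1,(d-3)e_1)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
The construction of $P_{\delta,\gamma}$ and the proofs of Theorems~\ref{thm:threshold} and~\ref{thm:error} were carried out over $\QQ[y^{\pm1}]$. The construction commutes with setting $y=1$, so the refined version of Theorem~\ref{thm:sharp} follows from the classical one.
\end{proof}

\begin{remark}
The constants above can be checked against classical formulas. The coefficients of $\pi_d(\sO)$ are the node polynomials $N_\delta(d)$. Since $T_-\omega_{d-1}(\sO)=0$, equation \eqref{eq:Teta} gives $\tN^\delta_{0,de_1}=N_\delta(d)$ for $\delta\le2d$. So \eqref{eq:OB}, taken one degree higher, says that $N^{d,2d-1}-N_{2d-1}(d)=-4x'_d$. This gives $N_3(2)=-32$ and $N_5(3)=-1728$, which are the values of the polynomials in~\cite{Va}.
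\end{remark}

\appendix
\section{The Polynomials for at Most Two Nodes}

We have $P_{0,0}=1$ and
\begin{gather*}
P_{1,0}=3d^2-8d+4+\lambda_1,\qquad P_{1,e_1}=d-1,\\
P_{2,0}=\tfrac92d^4-24d^3+23d^2+\tfrac{83}2d-48+(3d^2-8d)\lambda_1+\tbinom{\lambda_1}2+\lambda_2,\\
P_{2,e_1}=(d-2)(3d^2-5d-7+\lambda_1),\qquad P_{2,2e_1}=\tbinom{d-1}2,\qquad P_{2,e_2}=d-2.
\end{gather*}
These are read off from \cite[Appendix~A]{Bl12}. In the arXiv version, the coefficient of $d|\beta|^2$ in $N_2$ is printed as $\frac32$. It should be $\frac{83}2$, the negative of the coefficient of $d|\beta|$, as Proposition~\ref{prop:expansion} requires.

For binodal cubics with $|\beta|<2$, formula \eqref{eq:tN} gives $\tN^2_{3e_1,0}=12$ and $\tN^2_{e_1,e_2}=\tN^2_{e_2,e_1}=10$. These agree with the direct counts of unions of a line and a conic. For conics, it gives $\tN^2_{e_2,0}=8$ and $\tN^2_{0,e_2}=16$, while the true counts are zero, as in Proposition~\ref{prop:families}.

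\end{document}
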